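\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\df}{\operatorname{def}}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Monochromatic edges in colorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We prove that every coloring of the Kneser graph $KG_{n,k}$ with $n-2k+1$ colors, one fewer than its chromatic number, has at least $\binom{2k}{k}e^{-O(\ln^3k)}$ monochromatic edges. Since $\frac12\binom{2k}{k}$ can be achieved, this determines the minimum up to a quasi-polynomial factor, for all $n$. The previous lower bound was $(2+o(1))^k$. The proof goes through a strengthening of the theorems of Lov\'asz and Schrijver: some monochromatic edge joins two sets that almost alternate around a circle. As an application, we show that $k\sim\frac12\log_2\log_2n$ is the threshold above which the chromatic number of a random Kneser graph stays within a constant of $n-2k+2$.
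\end{abstract}

\section{Introduction}
We write $[n]$ for $\{1,\ldots,n\}$ and $\binom Xk$ for the family of $k$-subsets of $X$. For $n\ge 2k$, the {\it Kneser graph} $KG_{n,k}$ has vertex set $\binom{[n]}k$, and two sets are adjacent if they are disjoint. Colorings are not assumed to be proper unless we say so. A color is {\it trivial} if all sets of that color have a common element.

Lov\'asz \cite{Lova} proved Kneser's conjecture that $\chi(KG_{n,k})=n-2k+2$. His theorem says that a coloring with $n-2k+1$ colors must fail somewhere, but not how badly. Kiselev and Kupavskii \cite{KKtriv} singled out this lack of quantitative information as a weakness of the topological proofs, and it was their motivation for studying trivial colors. The failure can be measured by the number of vertices that must stay uncolored, which is the question raised in \cite{KKtriv}, or by the number of monochromatic edges. This paper is about the second measure.

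\begin{prob}[\cite{KKrand}]\label{prob1}
Determine $\zeta(n,k)$, the smallest number of monochromatic edges in a coloring of $KG_{n,k}$ with $n-2k+1$ colors.
\end{prob}

The problem goes back to an exercise of Bj\"orner in \cite[Section~3.5]{Mat}, according to which $\zeta(n,k)\le\frac12\binom{2k}k$, with equality if $k=2$ or $n=2k+1$. We recall the construction in Section~\ref{sec2}. Lower bounds for general $n$ and $k$ have come from the following observation, used in \cite{KKrand}.

\begin{prop}\label{propavg}
If $G$ is a subgraph of $KG_{n,k}$ with $\chi(G)=n-2k+2$, then
$$\zeta(n,k)\ge \frac12\binom{2k}k\cdot\frac{\binom n{2k}}{|E(G)|}.$$
\end{prop}
\begin{proof}
Fix a coloring with $n-2k+1$ colors. The image of $G$ under a random permutation of $[n]$ always contains a monochromatic edge. It contains a given edge with probability $|E(G)|/|E(KG_{n,k})|$, and $|E(KG_{n,k})|=\frac12\binom{2k}k\binom n{2k}$.
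\end{proof}

Applying this to the edge-critical subgraphs constructed by Kaiser and Stehl\'ik \cite{KS}, Kiselev and Kupavskii \cite{KKrand} obtained
$$\zeta(n,k)\ge 2^{-k}\binom{2k}k=(2+o(1))^k,$$
which is roughly the square root of the upper bound. Our main result closes the exponential gap.

\begin{thm}\label{thmmain}
For all $n\ge 2k\ge 2$ we have
$$\zeta(n,k)\ge \binom{2k}k e^{-64\ln^3(2k)}.$$
In particular, $\zeta(n,k)=(4+o(1))^k$ as $k\to\infty$, uniformly in $n$.
\end{thm}
\noindent{\bf Remark. } We did not try to optimize the constant $64$. We do not prove the exact equality $\zeta(n,k)=\frac12\binom{2k}k$, and we do not settle the vertex version of the problem.
\vskip+0.1cm

Theorem~\ref{thmmain} rests on a description of where the monochromatic edges lie. Identify $[n]$ with $\Z_n$, placed around a circle. Let $A,B$ be disjoint $k$-sets. The points of $A$ cut the circle into $k$ arcs, and the {\it defect} $\df(A,B)$ is the number of these arcs that contain no point of $B$. Around the circle, $A\cup B$ splits into $k-\df(A,B)$ runs of points of $A$ and equally many runs of points of $B$. Thus the defect is symmetric in $A$ and $B$, and it is zero exactly when the two sets {\it alternate}. A set is {\it stable} if it contains no two cyclically consecutive points. Let $G_{n,k}(r)$ be the graph on the stable $k$-sets in which two sets are adjacent if they are disjoint and have defect at most $r$.

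For $r\ge k$ this is Schrijver's graph, whose chromatic number is $n-2k+2$ \cite{Sch}. For $r=0$ the chromatic number is only $\lceil n/k\rceil$ \cite{LPSV}. It turns out that a small defect already gives the full chromatic number.

\begin{thm}\label{thmsparse}
Let $n\ge 2k\ge 2$ and $r=4\sqrt{k\ln n}$. Then $\chi(G_{n,k}(r))=n-2k+2$, and $G_{n,k}(r)$ has at most $(2k)^{2r}\binom n{2k}$ edges.
\end{thm}

By Proposition~\ref{propavg} and the upper bound on $\zeta(n,k)$, every subgraph of $KG_{n,k}$ with chromatic number $n-2k+2$ has at least $\binom n{2k}$ edges. Hence Theorem~\ref{thmsparse} is best possible up to a factor $e^{o(k)}$ whenever $\ln n=o(k/\ln^2k)$.

Problem~\ref{prob1} arose in the study of the random graph $KG_{n,k}(1/2)$, in which each edge of $KG_{n,k}$ is kept independently with probability $1/2$. How large must $k$ be for its chromatic number to be $n-2k-O(1)$ asymptotically almost surely (a.a.s.)? Kupavskii \cite{Kup} showed that this fails for $k<(\frac12-\eps)\log_2\log_2n$. Kiselev and Kupavskii \cite{KKrand} proved that $\chi(KG_{n,k}(1/2))\ge n-2k-10$ a.a.s.\ for $k\ge(1+\eps)\log_2\log_2n$, and observed that the right constant is tied to the value of $\zeta(n,k)$. Theorem~\ref{thmmain} shows that it is $1/2$.

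\begin{thm}\label{thmrand}
Fix $\eps>0$. If $n\to\infty$ and $(\frac12+\eps)\log_2\log_2n\le k\le n/2$, then a.a.s.\ $\chi(KG_{n,k}(1/2))\ge n-2k-10$.
\end{thm}

Our proof starts from a Gale-type configuration, as do those of B\'ar\'any \cite{Bar} and Schrijver \cite{Sch}. To each point of the resulting sphere we attach a probability distribution on alternating pairs of sets. The Borsuk--Ulam theorem gives a point at which the colors of the two sets have the same distribution, and a concentration argument then produces an almost alternating monochromatic pair. Two of the ingredients have close precedents. Equalizing expectations by a topological theorem and then rounding by concentration is the strategy of recent work on the discrepancy of non-additive set functions \cite{DF,HMMS}. Switching along the components of the symmetric difference of two samples is a standard device for random matchings (see, e.g., \cite{JS}). What we add is a distribution on alternating pairs to which both apply, and the observation that a large defect comes with many monochromatic edges.

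Section~\ref{sec2} recalls the upper bound. In Section~\ref{sec3} we use trivial colors to reduce Theorem~\ref{thmmain} to the case $n\le 2k^4$. Theorems~\ref{thmmain} and~\ref{thmsparse} are proved in Section~\ref{sec4}, and Theorem~\ref{thmrand} in Section~\ref{sec5}.

\section{Upper bound construction}\label{sec2}
\begin{prop}[Bj\"orner, see \cite{Mat}]\label{propupper}
We have $\zeta(n,k)\le\frac12\binom{2k}k$.
\end{prop}
\begin{proof}
Put $t:=n-2k+1$ and give a set $A$ the color $\min(A\cup\{t\})$. The colors $1,\ldots,t-1$ are trivial and span no edges. The last color consists of the $k$-subsets of the $2k$-set $\{t,\ldots,n\}$, which span $\frac12\binom{2k}k$ edges.
\end{proof}

\section{Reduction to small $n$}\label{sec3}
In a proper coloring of $KG_{n,k}$ with at most $n$ colors and $n$ large, some color is trivial and can be deleted together with its common element (see \cite{KKtriv}, where the asymptotically best bound on $n$ is found). We need a crude version of this fact that tolerates a few monochromatic edges.

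\begin{lemma}\label{lemred}
If $k\ge 3$ and $n>2k^4$, then $\zeta(n,k)\ge\zeta(n-1,k)$.
\end{lemma}
\begin{proof}
Take a coloring with $n-2k+1$ colors and $\zeta(n,k)$ monochromatic edges. By Proposition~\ref{propupper}, $\zeta(n,k)<4^k$. The largest color class $\ff$ satisfies
\begin{equation}\label{eqlarge}
|\ff|\ge\frac1n\binom nk=\frac{n-1}{k(k-1)}\binom{n-2}{k-2}\ge 2k^2\binom{n-2}{k-2}.
\end{equation}
Suppose that $\ff$ is not trivial, and fix $F\in\ff$. Fewer than $4^k$ members of $\ff$ are disjoint from $F$. For each $a\in F$ there is a set $F_a\in\ff$ that avoids $a$. Among the members of $\ff$ containing $a$, fewer than $4^k$ are disjoint from $F_a$, and at most $k\binom{n-2}{k-2}$ intersect $F_a$. Therefore,
$$|\ff|<k^2\binom{n-2}{k-2}+(k+1)4^k.$$
We have $k^2\ge 2(k+1)$ and $\binom{n-2}{k-2}\ge(2k^3)^{k-2}\ge 54^{k-2}\ge 4^k/2$. So the second summand is at most the first, which contradicts \eqref{eqlarge}.

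Thus all members of $\ff$ contain some element $a$. The $k$-subsets of $[n]\setminus\{a\}$ are then colored with at most $(n-1)-2k+1$ colors, and so they span at least $\zeta(n-1,k)$ monochromatic edges.
\end{proof}

\section{Proofs of Theorems~\ref{thmmain} and~\ref{thmsparse}}\label{sec4}
We first count pairs with small defect.

\begin{lemma}\label{lemwords}
Let $r\ge 0$ be real. Of the $\binom{2k}k$ ways to split $2k$ points on a circle into an ordered pair $(A,B)$ of $k$-sets, at most $2(2k)^{2r}$ satisfy $\df(A,B)\le r$.
\end{lemma}
\begin{proof}
Among the $2k$ pairs of cyclically consecutive points, exactly $2\df(A,B)$ lie inside $A$ or inside $B$. These pairs, together with the part containing the first point, determine $(A,B)$. A $2k$-set has at most $(2k)^{2\lfloor r\rfloor}$ subsets of even size at most $2r$, because each of them is the set of values occurring an odd number of times in some sequence of length $2\lfloor r\rfloor$.
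\end{proof}

Both theorems follow from the next statement, in which the defect is traded against the number of edges.

\begin{thm}\label{thmkey}
Let $n\ge 2k\ge 2$, and color $KG_{n,k}$ with $n-2k+1$ colors. Then, for some integer $m$ with $0\le m\le 2k$, at least $2^m/n^4$ monochromatic edges join two stable sets and have defect at most $\sqrt{8m\ln n}$.
\end{thm}

Its proof is given in Section~\ref{sec41}.

\begin{proof}[Proof of Theorem~\ref{thmsparse}]
Take any coloring of the stable sets with $n-2k+1$ colors and extend it arbitrarily to $\binom{[n]}k$. Since $2^m/n^4>0$ and $\sqrt{8m\ln n}\le r$, Theorem~\ref{thmkey} gives a monochromatic edge of $G_{n,k}(r)$. Hence $n-2k+2\le\chi(G_{n,k}(r))\le\chi(KG_{n,k})=n-2k+2$. By Lemma~\ref{lemwords}, each $2k$-set is the union of the endpoints of at most $(2k)^{2r}$ edges of $G_{n,k}(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
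For $k\le 2$ the claimed bound is smaller than $1$, so let $k\ge 3$. By Lemma~\ref{lemred}, we may assume that $n\le 2k^4$. Fix a coloring with $n-2k+1$ colors and $\zeta:=\zeta(n,k)$ monochromatic edges.

Place the elements of $[n]$ around the circle in a uniformly random order. Put $r_m:=\sqrt{8m\ln n}$, and let $N_m$ be the number of monochromatic edges that have defect at most $r_m$ in this order. Theorem~\ref{thmkey} applies to every order, so we always have
$$\sum_{m=0}^{2k}n^42^{-m}N_m\ge 1.$$
For a fixed edge $\{A,B\}$, all $\binom{2k}k$ ways in which $A$ and $B$ can split the positions occupied by $A\cup B$ are equally likely. Thus Lemma~\ref{lemwords} gives $\E N_m\le 2\zeta(2k)^{2r_m}/\binom{2k}k$. Taking expectations, we get
\begin{equation}\label{eqexp}
\binom{2k}k\le 2n^4\zeta\sum_{m=0}^{2k}2^{-m}(2k)^{2r_m}.
\end{equation}
By the inequality $\alpha\sqrt m-\beta m\le\alpha^2/(4\beta)$, valid for $\beta>0$, the logarithm of each summand is
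$$2\sqrt{8m\ln n}\,\ln(2k)-m\ln 2\le\frac{8}{\ln 2}\ln n\ln^2(2k)\le 12\ln n\ln^2(2k).$$
Also, $2n^4(2k+1)\le n^6\le\exp\big(4\ln n\ln^2(2k)\big)$. So \eqref{eqexp} implies
$$\zeta\ge\binom{2k}k\exp\big(-16\ln n\ln^2(2k)\big),$$
and it remains to use $\ln n\le 4\ln(2k)$. The last sentence of the theorem follows from this and Proposition~\ref{propupper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmkey}}\label{sec41}
Apart from the Borsuk--Ulam theorem, we use the following classical result.

\begin{thm}[Katona \cite{Kat}]\label{thmkat}
Let $1\le s\le m$, and let $m'\in\{m-1,m\}$ have the same parity as $s$. If any two (not necessarily distinct) sets in $\ff\subset 2^{[m]}$ share at least $s$ elements, then $|\ff|$ is at most the number of sets $F\subset[m]$ with $|F\cap[m']|\ge(m'+s)/2$.
\end{thm}
By Hoeffding's inequality, such a family satisfies
\begin{equation}\label{eqkat}
|\ff|\le 2^me^{-s^2/(2m)}.
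\end{equation}
This bound also holds for $s>m\ge 1$, since then $\ff$ is empty.

The plan is as follows. We find a distribution on alternating pairs $(A,B)$ and a color that both $A$ and $B$ receive with probability at least $1/n$. For two independent samples, the set $A$ of the first and the set $B$ of the second often form a monochromatic edge, but its defect may be large. However, the two samples differ in a number of small pieces that can be switched between them. Using \eqref{eqkat}, we find two switchings, both giving the right colors, that are nearly opposite. Taking $A$ from one of them and $B$ from the other yields an edge with small defect.

\begin{proof}[Proof of Theorem~\ref{thmkey}]
Put $t:=n-2k+1$, and let $c\colon\binom{[n]}k\to[t]$ be the coloring. For $U\subset\Z_n$, put
$$A(U):=\{j\in U\colon j-1\notin U\},\qquad B(U):=\{j\notin U\colon j-1\in U\}.$$
We call the elements of $A(U)\cup B(U)$ the {\it jumps} of $U$. The sets $A(U)$ and $B(U)$ are stable, have the same size and alternate. Let $\uu$ be the family of all $U$ with exactly $2k$ jumps. Every ordered alternating pair of $k$-sets equals $(A(U),B(U))$ for some $U\in\uu$.
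\vskip+0.2cm

{\bf Choice of the distribution.}
Consider the linear space
$$L:=\Big\{x\in\R^n\colon \sum_{j=1}^n j^sx_j=0\ \text{ for }s=0,\ldots,2k-2\Big\}.$$
Its dimension is $n-(2k-1)=t$. For $x\in L$ and $U\subset\Z_n$, define
$$w_x(U):=\prod_{j\in A(U)}\max(x_j,0)\prod_{j\in B(U)}\max(-x_j,0).$$

\begin{cla}\label{clagale}
For every nonzero $x\in L$ there is $U\in\uu$ with $w_x(U)>0$.
\end{cla}
\begin{proof}
Suppose that the nonzero terms of the sequence $x_1,\ldots,x_n$ change sign at most $2k-2$ times. Then there is a polynomial $Q$ of degree at most $2k-2$ such that $Q(j)x_j>0$ whenever $x_j\ne 0$. This contradicts $\sum_jQ(j)x_j=0$. Hence $x$ has $2k$ coordinates with alternating signs. The positive and the negative ones among them form an alternating pair, which gives the required $U$.
\end{proof}

By Claim~\ref{clagale}, for each $x$ on the unit sphere of $L$ we may define a probability measure $\mu_x$ on $\uu$ by taking $\mu_x(U)$ proportional to $w_x(U)$. It depends continuously on $x$. Put
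$$p_i(x):=\mu_x\{U\colon c(A(U))=i\},\qquad i\in[t].$$
Replacing $U$ by its complement interchanges $A(U)$ and $B(U)$, and $w_{-x}(\Z_n\setminus U)=w_x(U)$. Therefore, $p_i(-x)=\mu_x\{U\colon c(B(U))=i\}$.

The unit sphere of $L$ has dimension $t-1$. By the Borsuk--Ulam theorem, it contains a point $x$ with $p_i(x)=p_i(-x)$ for $i=1,\ldots,t-1$. The same equality holds for $i=t$, since $\sum_ip_i\equiv 1$. Fix this $x$ and a color $i$ with $p_i(x)\ge 1/t$. If $U$ and $V$ are drawn independently from $\mu_x$, then
\begin{equation}\label{eqtwo}
\Pr\big[c(A(U))=c(B(V))=i\big]\ge t^{-2}.
\end{equation}
\vskip+0.1cm

{\bf Switching.}
Call a point $j$ {\it positive} if $x_j>0$ and {\it negative} if $x_j<0$. Call a set $U$ {\it admissible} if $w_x(U)>0$, that is, if all points of $A(U)$ are positive and all points of $B(U)$ are negative. Take admissible sets $U,V\in\uu$, and put $I:=U\cap V$ and $D:=U\triangle V$.

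If both $j-1$ and $j$ lie in $D$, then they both lie in $U\setminus V$ or both lie in $V\setminus U$. Indeed, otherwise $j$ belongs to $A(U)\cap B(V)$ or to $A(V)\cap B(U)$, and so is both positive and negative. Since $U$ is neither empty nor the whole circle, it follows that $D\ne\Z_n$. Thus $D$ is a disjoint union of maximal cyclic intervals, which we call {\it pieces}, and each piece lies in $U\setminus V$ or in $V\setminus U$. The {\it ends} of a piece $\{u,u+1,\ldots,v-1\}$ are the points $u\in D$ and $v\notin D$. No point is an end of two pieces.

Let $W$ be the union of $I$ and any collection of pieces. Each set $\{j-1,j\}$ meets at most one piece, so on this set $W$ agrees with $U$ or with $V$. Hence $W$ is admissible. A point that is not an end is a jump either of all such $W$ or of none. An end of a piece $J$ is a jump of $W$ in exactly one of the two cases $J\subset W$ and $J\cap W=\varnothing$. There are two kinds of pieces $J=\{u,\ldots,v-1\}$.
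\begin{itemize}
\item The points $u-1$ and $v$ both lie in $I$ or both lie outside $I$. Then one end of $J$ is positive and the other is negative, and either both of them are jumps of $W$ or neither is. We call $J$ a {\it double} piece, and say that it is {\it active} in $W$ if its ends are jumps of $W$.
\item Exactly one of $u-1$ and $v$ lies in $I$. Then the ends of $J$ have the same sign, and exactly one of them is a jump of $W$. We call $J$ a {\it sliding} piece.
\end{itemize}
Note that the pieces and their kinds depend only on $I$ and $D$.

Say that two pairs $(U,V)$ of admissible sets from $\uu$ are {\it equivalent} if they have the same $I$, the same $D$, and the same sliding pieces inside the first set. By \eqref{eqtwo}, there is an equivalence class conditioned on which the event in \eqref{eqtwo} has probability at least $t^{-2}$. Fix such a class. Let $J_1,\ldots,J_m$ be its double pieces, and let $a_\ell$ and $b_\ell$ be the positive and the negative end of $J_\ell$.

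For $\sigma\subset[m]$, let $U_\sigma$ be the union of $I$, the sliding pieces prescribed by the class, and those double pieces that make $J_\ell$ active exactly when $\ell\in\sigma$. Put $V_\sigma:=U_\sigma\triangle D$. Then there are sets $A_0$ and $B_0$, independent of $\sigma$ and avoiding the ends of the double pieces, such that
\begin{equation}\label{eqAB}
A(U_\sigma)=A_0\cup\{a_\ell\colon\ell\in\sigma\},\qquad B(V_\sigma)=B_0\cup\{b_\ell\colon\ell\notin\sigma\}.
\end{equation}

\begin{cla}\label{claunif}
The number $m$ is even and at most $2k$. The class consists of the pairs $(U_\sigma,V_\sigma)$ with $|\sigma|=m/2$, and they all have the same probability.
\end{cla}
\begin{proof}
Every end is a jump of exactly one of $U_\sigma$ and $V_\sigma$. Every other jump is common to both sets and does not depend on $\sigma$. Therefore $w_x(U_\sigma)w_x(V_\sigma)$ does not depend on $\sigma$. Moreover, $U_\sigma$ has $q+2|\sigma|$ jumps and $V_\sigma$ has $q+2(m-|\sigma|)$ jumps, where $q$ is the number of common jumps plus the number of sliding pieces. The class is nonempty, so $q+m=2k$, and both sets lie in $\uu$ exactly when $|\sigma|=m/2$.
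\end{proof}

\begin{cla}\label{cladef}
For any $\sigma,\tau\in\binom{[m]}{m/2}$, the $k$-sets $A(U_\sigma)$ and $B(V_\tau)$ are disjoint and have defect at most $|\sigma\cap\tau|$.
\end{cla}
\begin{proof}
The first set consists of positive points and the second of negative points, so they are disjoint. Let $W$ agree with $V_\sigma$ on the sliding pieces with negative ends, and with $U_\sigma$ everywhere else. Then
$$A(W)=A(U_\sigma),\qquad B(W)=B_0\cup\{b_\ell\colon\ell\in\sigma\}.$$
These two sets alternate, so each of the $k$ arcs determined by $A(U_\sigma)$ contains a point of $B(W)$. By \eqref{eqAB}, the only points of $B(W)$ missing from $B(V_\tau)$ are the $b_\ell$ with $\ell\in\sigma\cap\tau$. Hence at most $|\sigma\cap\tau|$ of the arcs contain no point of $B(V_\tau)$.
\end{proof}
\vskip+0.1cm

{\bf Counting the edges.}
Put
$$\Sigma:=\Big\{\sigma\in\binom{[m]}{m/2}\colon c(A(U_\sigma))=c(B(V_\sigma))=i\Big\}.$$
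By Claim~\ref{claunif} and the choice of the class,
$$|\Sigma|\ge t^{-2}\binom m{m/2}\ge\frac{2^m}{t^2(m+1)}\ge\frac{2\cdot 2^m}{n^4}.$$
The last inequality uses $t^2(m+1)\le(n-1)^2(n+1)\le n^3\le n^4/2$.

Put $r:=\sqrt{8m\ln n}$. Call $\sigma\in\Sigma$ {\it good} if $|\sigma\cap\tau|\le r$ for some $\tau\in\Sigma$, where $\tau=\sigma$ is allowed. If $m=0$, then the only member of $\Sigma$ is good. If $m\ge 1$, then any two members of $\Sigma$ that are not good share at least $\lfloor r\rfloor+1$ elements. By \eqref{eqkat}, the number of such members is at most $2^me^{-r^2/(2m)}=2^m/n^4$. In both cases, at least $2^m/n^4$ members of $\Sigma$ are good.

For each good $\sigma$, choose a corresponding $\tau$. The sets $A(U_\sigma)$ and $B(V_\tau)$ are stable and have color $i$. By Claim~\ref{cladef}, they form an edge with defect at most $r$. The positive points of this edge form the set $A(U_\sigma)$, which determines $\sigma$ by \eqref{eqAB}. So these edges are distinct, and the theorem follows.
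\end{proof}

\section{Proof of Theorem~\ref{thmrand}}\label{sec5}
We follow the scheme of \cite{KKrand}: trivial colors shrink the ground set to size polynomial in $k$, and a union bound deals with what is left. The first step is supplied by the following lemma. For $X\subset[n]$, denote by $H_X$ the subgraph of $KG_{n,k}(1/2)$ induced on $\binom Xk$.

\begin{lemma}[\cite{KKrand}]\label{lemstar}
Let $n\to\infty$, $k\ge 2$ and $k^5=o(n)$. Let $h$ range over the integers that satisfy $k^5=o(h)$ and
$$\binom{h/(3k^2)}k>2^{20k}h\log_2n,\qquad \binom{h/(3k^2)}k^2>2^{40k}h^3\log_2n.$$
Then a.a.s.\ the following holds simultaneously for all such $h$ and all $X\in\binom{[n]}h$: every proper coloring of $H_X$ with at most $h$ colors has a trivial color.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmrand}]
By the result of \cite{KKrand} quoted in the introduction, we may assume that $k\le 2\log_2\log_2n$. The lower bound on $k$ means that $k\to\infty$ and
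\begin{equation}\label{eqlogn}
\log_2n\le 4^{k/(1+2\eps)}.
\end{equation}
Put $h_0:=\lceil k^{5.1}\rceil$. For large $k$ and every $h\ge h_0$, we have
$$\binom{h/(3k^2)}k\ge\Big(\frac h{3k^3}\Big)^k\ge\Big(\frac{h^{0.4}}3\Big)^k\ge 2^{22k}h^2.$$
Together with \eqref{eqlogn}, this shows that Lemma~\ref{lemstar} applies to all $h$ with $h_0\le h\le n$. Assume that its conclusion holds.

Suppose that $KG_{n,k}(1/2)$ is properly colored with at most $n-2k-11$ colors. We repeatedly delete a trivial color together with its common element. In the end we get a set $X$ of size $h_0$ and a proper coloring of $H_X$ with at most $h_0-2k-11$ colors.

Put $K:=k+6$, $M:=\binom Kk$ and $s:=\lceil k^{0.8}\rceil$. Give each $K$-subset of $X$ a color that is most frequent among its $k$-subsets. This color appears on at least $M/h_0\ge s$ of them. We obtain a coloring of $KG_{h_0,K}$ with at most $h_0-2K+1$ colors, and so with at least $\zeta(h_0,K)$ monochromatic edges.

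Call a pair of disjoint $K$-sets $\{A',B'\}$ {\it bad} if $KG_{n,k}(1/2)$ has no edges between some $s$ members of $\binom{A'}k$ and some $s$ members of $\binom{B'}k$. Every monochromatic edge of $KG_{h_0,K}$ is a bad pair. Whether a pair is bad depends on $M^2$ edges of $KG_{n,k}$, and each edge is relevant for at most $h_0^{12}$ pairs inside $X$. Hence we can greedily select
$$N:=\Big\lceil\frac{\zeta(h_0,K)}{M^2h_0^{12}}\Big\rceil$$
bad pairs inside $X$ that depend on pairwise disjoint sets of edges. By Theorem~\ref{thmmain}, $N\ge 4^{k-o(k)}$.

It remains to check that a.a.s.\ no $h_0$-set contains $N$ such pairs. A given pair is bad with probability at most $M^{2s}2^{-s^2}$, and these events are independent for pairs that depend on disjoint sets of edges. There are at most $n^{h_0}$ choices for $X$, and at most $h_0^{2K}$ pairs inside it. Since $s^2\ge k^{1.6}$, while $K\ln h_0+s\ln M=O(k\ln k)$, for large $k$ the probability in question is at most
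$$n^{h_0}\Big(h_0^{2K}M^{2s}2^{-s^2}\Big)^N\le 2^{h_0\log_2n-N}.$$
By \eqref{eqlogn}, we have $h_0\log_2n=o(N)$, so this tends to $0$.
\end{proof}

\end{document}
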